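# Maaß-Siegel forms of arbitrary degree

Claude

*Autonomous unpublished manuscript*

### The modular solutions of Maaß's differential equations

**Abstract:** Raum and Richter proved that the skew-harmonic Maaß-Siegel forms of degree 2, level 1, and odd weight $k>3$ are the multiples of one Eisenstein series. Their forms satisfy Maaß's matrix-valued differential equation and one further equation. We drop the further equation and determine the solutions of level 1 in every degree $n\ge2$ and for every complex weight that is not of holomorphic type. Apart from an Eisenstein series, the only solutions are Ikeda type lifts of even Maaß cusp forms. For subgroups of finite index, Eisenstein series form a basis outside an explicit set of weights. In particular, the skew-Maaß lift is an isomorphism onto the full space of harmonic Maaß-Siegel forms.

**Maaß-Siegel forms ▪ skew-Maaß lift ▪ matrix-valued Laplace operator ▪ Ikeda lift**

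**MSC Primary: 11F46 ▪ MSC Secondary: 11F30, 11F70**

## Introduction

Maaß [Ma53, Ma71] found a matrix-valued operator $\Omega_{\alpha,\beta}$ of order two that annihilates the real-analytic Siegel Eisenstein series

$$E^{(n)}_{\alpha,\beta}(Z)=\sum_{C,D}\det(CZ+D)^{-\alpha}\det(C\overline Z+D)^{-\beta}.$$

For generic weights, the solutions of $\Omega_{\alpha,\beta}F=0$ are the Poisson integrals over the Shilov boundary [Sh96]. This paper asks which solutions are modular.

We fix some notation. Let $\alpha,\beta\in\mathbb C$ with $\alpha-\beta\in\mathbb Z$, and put

$$\ell=\alpha-\beta,\qquad \kappa=\alpha+\beta,\qquad \rho=\tfrac{n+1}2,\qquad s=\kappa-\rho .$$

For $\Gamma$ of finite index in $\Gamma^{(n)}=\mathrm{Sp}_n(\mathbb Z)$, let $\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ be the space of solutions of moderate growth that transform under $\Gamma$ like $E^{(n)}_{\alpha,\beta}$. We omit $\Gamma$ if it equals $\Gamma^{(n)}$.

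Bringmann, Raum, and Richter [BRR12] studied $\widehat{\mathrm M}_k=\mathrm M^{(2)}_{1/2,\,k-1/2}$. Inside it lies the kernel $\mathrm M_k^{\rm skew}$ of a second operator $\xi_k^{\rm skew}$. For odd $k>3$, Raum and Richter [RR18, Theorem I] showed that $\mathrm M_k^{\rm skew}$ is spanned by the Eisenstein series, so that their skew-Maaß lift $\mathbb J_{3-k,1}\to\mathrm M_k^{\rm skew}$ is an isomorphism. We know of no earlier determination of $\widehat{\mathrm M}_k$ or of its analogues in higher degree.

Some weights have to be set aside. Holomorphic Siegel modular forms of weight $k$ are solutions of type $(k,0)$, and Maaß's raising operator takes them to the types $(k+j,-j)$. We say that $(\alpha,\beta)$ is *of holomorphic type* in degree $n$ if $\{\alpha,\beta\}$ or $\{\rho-\alpha,\rho-\beta\}$ equals $\{k+j,-j\}$ for integers $k\ge1$ and $j\ge0$, where $j=0$ if $2k<n$.

**Theorem I.** *Let $n\ge2$ and assume that $(\alpha,\beta)$ is not of holomorphic type. Let $m(s)$ be the dimension of the space of even Maaß cusp forms for $\mathrm{SL}_2(\mathbb Z)$ with eigenvalue $\frac14-s^2$. Then*

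$$\dim \mathrm M^{(n)}_{\alpha,\beta}=\begin{cases}0&\text{if $\ell$ is odd,}\\ 1&\text{if $\ell$ is even and $n$ is odd,}\\ 1+m(s)&\text{if $\ell$ and $n$ are even.}\end{cases}$$

*For even $\ell$, a basis consists of the leading Laurent coefficient of $E^{(n)}_{\alpha+z,\beta+z}$ at $z=0$ and, if $n$ is even, one square-integrable Hecke eigenform $F_u$ for each normalized even Hecke-Maaß cusp form $u$ with eigenvalue $\frac14-s^2$. The standard $L$-function of $F_u$ is $\zeta(z)\prod_{j=1}^nL(z+\rho-j,u)$.*

Let $\Gamma^{(n)}_\infty$ be the Siegel parabolic subgroup of $\Gamma^{(n)}$. A cusp $\Gamma\gamma\Gamma^{(n)}_\infty$ is *regular* if $\det(D)^\ell=1$ on $\gamma^{-1}\Gamma\gamma\cap\Gamma^{(n)}_\infty$. Multiplication by $\det(Y)^s$ replaces $s$ by $-s$, so one may always assume $\operatorname{Re}s\ge0$.

**Theorem II.** *Let $n\ge2$, let $\Gamma\subseteq\Gamma^{(n)}$ have finite index, and assume that $(\alpha,\beta)$ is not of holomorphic type.*

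1. *Let $\operatorname{Re}s>0$. Exclude the case that $n$ is even and $0<s<\frac12$, and the case that $2\alpha\in\mathbb Z$ and $\alpha,\beta\le\rho$. Then the Eisenstein series attached to the regular cusps have no pole at $(\alpha,\beta)$ and form a basis of $\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$.*
2. *If $n\ge5$, then $\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ contains no nonzero cusp form.*

**Corollary III.** *Let $k\in\mathbb Z$.*

1. *If $k\ne1,2$ and $\Gamma\subseteq\Gamma^{(2)}$ has finite index, then $\dim\widehat{\mathrm M}_k(\Gamma)$ is the number of regular cusps. If $k\ge4$, then $\xi^{\rm skew}_k$ annihilates this space. In particular, for odd $k>3$ the skew-Maaß lift is an isomorphism onto $\widehat{\mathrm M}_k$.*
2. *The space $\widehat{\mathrm M}_k$ has dimension $1$ for odd $k$ and vanishes for even $k$. The space $\mathrm M^{\rm skew}_k$ has dimension $1$ if $k=1$ or $k\ge5$ is odd, and vanishes otherwise.*

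*Remarks.*

(1) The new content of Theorem I is the upper bound. The forms $F_u$ are analogues of Ikeda's lifts [Ik01]. In degree 2 they are due to Piatetski-Shapiro [PS83]. In higher degree they are residues of Eisenstein series of a known kind (compare [JLZ13]). We include their construction, but we do not compute their Fourier coefficients.

(2) We do not determine the spaces of holomorphic type. For general $\Gamma$, we also leave open the weights that Theorem II (1) excludes.

(3) Arthur's endoscopic classification is not used. For cusp forms of degree 2 we rely on the transfer of Cai, Friedberg, and Kaplan [CFK24].

The proof does not use the Kohnen limit process, and it has three key points. The first is that a solution with $\operatorname{Re}s>0$ is square-integrable as soon as its Siegel $\Phi$-images vanish (for holomorphic forms of small weight, compare [We83]). Positivity then gives Theorem II (1).

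The second key point is that Maaß's equation forces the Fourier coefficients of a cusp form to vanish at all isotropic indices. Jiang and Liu [JL16] played such vanishing against Meyer's theorem over totally imaginary fields. Over $\mathbb Q$ we combine it with Howe's spectral method [Ho81], and in degrees 3 and 4 with a $p$-adic estimate.

The third key point is that a second boundary operator $\Psi$ is injective for almost all real weights with $s\ge0$, including those at which $\Phi$ may have a kernel.

Sections 1 and 2 collect facts on degree 1 and on square-integrable solutions. Section 3 treats constant terms and Section 4 treats cusp forms. Section 5 classifies the square-integrable solutions for imaginary $s$. The main results are proved in Section 6.

## 1. Elliptic modular forms

Let $\Delta=y^2(\partial_x^2+\partial_y^2)$. Write $\mathcal A_s$ for the space of $\mathrm{SL}_2(\mathbb Z)$-invariant functions of moderate growth with $\Delta u=(s^2-\frac14)u$, and $\mathcal S_s$ for its cuspidal subspace. We have $\mathcal S_s=0$ unless $s\in i\mathbb R\setminus\{0\}$.

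**Lemma 1.1.**

1. *For $s\ge0$, the space $\mathcal A_s$ is spanned by a function whose constant term is not a multiple of $y^{1/2+s}$.*
2. *Let $\kappa$ be real. If the type is not holomorphic in degree $1$, then $\mathrm M^{(1)}_{\alpha,\beta}$ has no nonzero cusp form and has dimension at most $1$. For odd $\ell$ it vanishes.*
3. *If $\kappa\ge\frac32$ and $\alpha,\beta\notin\mathbb Z_{\le0}$, then an element of $\mathrm M^{(1)}_{\alpha,\beta}$ whose constant term is independent of $y$ is a cusp form.*

*Proof.* This is classical, see [Ma64]. Modulo cusp forms, each space is zero or spanned by the leading Laurent coefficient of an Eisenstein series. The constant term of $E^{(1)}_{\alpha,\beta}$ is

$$1+(-1)^{\ell/2}\,2^{2-\kappa}\pi\,\frac{\Gamma(\kappa-1)\zeta(\kappa-1)}{\Gamma(\alpha)\Gamma(\beta)\zeta(\kappa)}\,y^{1-\kappa}.$$

Cusp forms arise by raising and lowering from holomorphic or antiholomorphic cusp forms, or from Maaß cusp forms of weight $0$. ∎

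We write $u_0$ for a generator of $\mathcal A_0$. It is a Hecke eigenform with Satake parameters $\{1,1\}$.

## 2. Maaß-Siegel forms of degree $n$

### 2.1 Preliminaries

*The operator.* Let $Z=X+iY$ lie in the Siegel upper half space, put $\partial^X_{\mu\nu}=\frac{1+\delta_{\mu\nu}}2\,\partial/\partial x_{\mu\nu}$, and define $\partial^Y$ likewise. Then $\Omega_{\alpha,\beta}=-YH$, where

$$H_{\mu\nu}=\sum_{k,l}y_{kl}\,(\partial^X_{\mu k}+i\partial^Y_{\mu k})(\partial^X_{l\nu}-i\partial^Y_{l\nu})+\kappa\,\partial^Y_{\mu\nu}-i\ell\,\partial^X_{\mu\nu}. \tag{2.1}$$

A *solution of type $(\alpha,\beta)$* is a smooth function that all $H_{\mu\nu}$ annihilate, and we call $s$ its *parameter*. Solutions are real-analytic, since $\operatorname{tr}\Omega_{\alpha,\beta}$ is elliptic. By [Ma71], they are preserved by the slash action

$$(F|g)(Z)=\det(CZ+D)^{-\alpha}\det(C\overline Z+D)^{-\beta}F(gZ),\qquad g\in\mathrm{Sp}_n(\mathbb R).$$

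Put $\varphi_F(g)=(F|g)(iI)$. This function transforms on the right by a character $\chi_\ell$ of the stabilizer $K$ of $iI$. Moderate growth, cuspidality, and square-integrability of $F$ refer to $\varphi_F$.

*Symmetries.* From (2.1) one computes

$$\Omega_{\alpha,\beta}\big(\det(Y)^cF\big)=\det(Y)^c\big(\Omega_{\alpha+c,\beta+c}-c(c+s)I\big)F. \tag{2.2}$$

Hence $F^*=\det(Y)^sF$ is a solution of the *dual type* $(\rho-\beta,\rho-\alpha)$, with parameter $-s$, and $\varphi_{F^*}=\varphi_F$. The substitution $Z\mapsto-\overline Z$ interchanges $\alpha$ and $\beta$.

*Degenerate principal series.* The constant solution $1$ gives a vector $\varphi_1$ in the representation $I(s)$ that is normalizedly induced from the character $\operatorname{sgn}(\det)^\ell|\det|^s$ of the Siegel parabolic subgroup. This representation contains each $\chi_{\ell'}$ with $\ell'\equiv\ell\pmod 2$ once, and no other character of $K$. It is irreducible if $\kappa\notin\mathbb Z$ [KR90, Le96].

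### 2.2 Square-integrable forms

The next two lemmas are in substance known from the theory of $I(s)$ [Le96]. We prove them in the form that we need.

Write $\mathfrak{sp}_n(\mathbb C)=\mathfrak k\oplus\mathfrak p^+\oplus\mathfrak p^-$. The symmetric algebra of $\mathfrak p^+$ is a sum of irreducible $K$-modules $S_\lambda$, indexed by partitions with at most $n$ parts. Put $(a)_\lambda=\prod(a+x)$, where the product is over the boxes of $\lambda$ and $x=(c-1)-\frac{r-1}2$ for the box in row $r$ and column $c$.

**Lemma 2.1.** *If $F$ is a solution, then $\varphi=\varphi_F$ is an eigenfunction of the center of the universal enveloping algebra. If $0\ne F\in\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ is square-integrable, then $\varphi$ generates an irreducible unitary representation $\pi_F$, namely the constituent of $I(s)$ that contains $\chi_\ell$. For $0\ne P\in S_\lambda$ there are $c,c'>0$ with*

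$$\|P\varphi\|^2=c\,(\alpha)_\lambda(\rho-\beta)_\lambda\|\varphi\|^2,\qquad \|\overline P\varphi\|^2=c'\,(\beta)_\lambda(\rho-\alpha)_\lambda\|\varphi\|^2. \tag{2.3}$$

*Proof.* A solution with $F|k=\chi_\ell(k)F$ for all $k\in K$ is determined by $F(iI)$. Indeed, suppose that $F(iI)=0$, and pass to the bounded model with coordinate $V$. The lowest term $q$ of the Taylor series is $K$-invariant of positive degree. It is thus a polynomial without constant term in the $\operatorname{tr}(\overline VV)^j$. By (2.1), the entries of $\partial_{\overline V}\partial_V$ annihilate $q$. So $q$ is orthogonal to itself for the Fischer inner product, and $F=0$.

Averaging over $K$, we obtain for every solution

$$\int_K\varphi(gkh)\chi_\ell(k)^{-1}dk=\varphi(g)\,\omega(h),\qquad \omega(h):=\int_K\varphi_1(kh)\chi_\ell(k)^{-1}dk .$$

This gives the first claim. In the square-integrable case it shows that the cyclic vector $\varphi$ spans the $\chi_\ell$-isotypic part of $\pi_F$ and has normalized matrix coefficient $\omega$. The second claim follows.

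Let $\varphi_1'$ be the function attached to $1$ in type $(\rho-\overline\beta,\rho-\overline\alpha)$. Integration over $K$ is an invariant Hermitian pairing of $I(s)$ and $I(-\overline s)$, and $\omega$ is the matrix coefficient of $\varphi_1$ and $\varphi_1'$. Therefore

$$\|P\varphi\|^2/\|\varphi\|^2=\int_K(P\varphi_1)\,\overline{P\varphi_1'}\,dk.$$

The holomorphic extension of $\varphi_1$ to $\exp\mathfrak p^+$ is $\det(1-V)^{-\alpha}$ in a suitable linear coordinate. By [FK90], its component of type $\lambda$ is $(\alpha)_\lambda$ times a nonzero polynomial that is independent of $\alpha$. Hence $P\varphi_1|_K$ is $(\alpha)_\lambda$ times a nonzero function that depends only on $P$ and $\ell$. This proves the first formula, and the second is symmetric. ∎

In particular, the elements of $\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ are automorphic forms, and the space has finite dimension. By (2.3), its square-integrable elements are holomorphic if $\beta=0$.

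**Lemma 2.2.** *Let $0\ne F\in\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ be square-integrable, $n\ge1$. Then $s^2\in\mathbb R$, and:*

1. *If $s>0$ and $2\alpha\notin\mathbb Z$, then $s<1$. If also $n\ge2$, then $n$ is even and $s<\frac12$.*
2. *If $s>0$, $2\alpha\in\mathbb Z$, $\alpha>\rho$, and $\beta\notin\mathbb Z_{\le0}$, then $s=\frac12$ and the type is holomorphic.*
3. *If $\varphi_F$ is not constant and is annihilated by a nonzero element of some $S_{(j)}$ or $\overline{S_{(j)}}$, then the type is holomorphic.*

*Proof.* For $\lambda=(1)$, formula (2.3) gives $(\rho+\ell)^2-s^2\ge0$.

(1) No factor in (2.3) vanishes, so each box contributes a positive factor. The first formula gives $(\alpha+x)(\alpha+x-s)>0$. The second gives the same inequality with $-\rho-x$ in place of $x$. Together they show that $[0,s]$ does not meet $\alpha+\mathbb Z$, and for $n\ge2$ that it does not meet $\alpha+\frac12\mathbb Z$. Now use $\alpha\in\frac s2+\frac{n+1}4+\frac12\mathbb Z$.

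(2) Let $j\ge0$ be minimal with $\beta+j>0$. Since $\rho-\alpha=\beta-s$, the second formula for $\lambda=(j+1)$ gives $\beta+j\ge s$. As $\beta<s$, we have $j\ge1$, and so $\beta+j=s=\frac12$. The dual type is then $(\frac n2+j,-j)$.

(3) By (2.3) and symmetry, there is a least $j\ge0$ with $(\beta+j)(\rho-\alpha+j)=0$. Passing to the dual type, we may assume $(\alpha,\beta)=(k+j,-j)$ with $k\in\mathbb Z$. If $j=0$, then (2.3) gives $k\ge0$, and $k=0$ would make $\varphi_F$ constant. If $j\ge1$, then $(\beta+j-1)(\rho-\alpha+j-1)>0$. This means $k>\rho-1$, that is, $2k\ge n$. ∎

## 3. Constant terms

### 3.1 The differential equations

For $1\le a\le n$, let $P_a$ be the standard parabolic subgroup with Levi factor $\mathrm{GL}_a\times\mathrm{Sp}_{n-a}$ and unipotent radical $U_a$. Let $Z'=X'+iY'$ be the lower right block of $Z$ of size $n-a$, and put

$$W=Y_{11}-Y_{12}Y'^{-1}Y_{21},\qquad \mathcal D=W\partial^W,\qquad \vartheta=\operatorname{tr}\mathcal D .$$

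The constant term $F_a$ of $F\in\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ along $P_a$ is a solution that depends only on $W$ and $Z'$. We write $\Omega'_{\alpha,\beta}$ for Maaß's operator in $Z'$.

**Proposition 3.1.** *We have*

$$(\mathcal D^2+s\mathcal D)F_a=0,\qquad \Omega'_{\alpha,\beta}F_a=-\tfrac12(\vartheta F_a)\,I. \tag{3.1}$$

*Put $e_r=-r\big(s+\frac{a-r}2\big)$. Then $\prod_{r=1}^{a-1}(\vartheta-e_r)F_a$ depends on $W$ only through $\det W$, and it is annihilated by $(\vartheta-e_0)(\vartheta-e_a)$.*

*Proof.* Evaluate (2.1) at $Y_{12}=0$. First derivatives in $Y_{12}$ vanish there, and for $\mu,\nu\le a<k,l$ we have

$$\partial^Y_{\mu k}\partial^Y_{\nu l}F_a=-\tfrac12(Y'^{-1})_{kl}\,\partial^W_{\mu\nu}F_a.$$

The lower right block of (2.1) gives the second equation. The upper left block gives

$$\sum_{k,l} w_{kl}\partial^W_{\mu k}\partial^W_{l\nu}F_a+\big(\kappa-\tfrac{n-a}2\big)\partial^W_{\mu\nu}F_a=0.$$

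Multiply by $W$. The second order part becomes $\mathcal D^2-\frac{a+1}2\mathcal D$, and the first equation follows.

The entries of $2\mathcal D$ generate the action of $\mathfrak{gl}_a$. By the noncommutative Cayley–Hamilton theorem [Mo07, Chapter 7],

$$\mathcal D^a+z_1\mathcal D^{a-1}+\dots+z_a=0.$$

Here $z_j$ is a polynomial of weighted degree $j$ in the central elements $\operatorname{tr}\mathcal D^i$, whose leading part is given by Newton's formulas. On solutions $f$ of the first equation in (3.1), we have $\mathcal D^if=(-s)^{i-1}\mathcal Df$. Hence $q(\vartheta,s)\mathcal Df$ is a scalar matrix for a polynomial $q$ that is monic of degree $a-1$ in $\vartheta$. So $q(\vartheta,s)f$ is a function of $\det W$.

To find $q$, take for $f$ the $(e_r/r)$-th power of a principal minor of size $r$, where $0<r<a$. This is a solution by (2.2) in degree $r$. For generic $s$ it is not a function of $\det W$, and the $e_r$ are distinct. Thus $q=\prod_{r=1}^{a-1}(\vartheta-e_r)$. Finally, $\mathcal D=\frac1a\vartheta I$ on functions of $\det W$, which gives the last claim. ∎

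*The operators $\Phi$ and $\Psi$.* For $a=1$ we have $\vartheta(\vartheta+s)F_1=0$. Define $\Psi F$ by

$$\vartheta F_1=W^{-s}\det(Y')^{-1/2}\,\Psi F(Z').$$

By (2.2) and (3.1), it has degree $n-1$, type $(\alpha-\frac12,\beta-\frac12)$, and parameter $s-\frac12$.

For $s\ne0$, let $\Phi F$ be the component of $F_1$ in the kernel of $\vartheta$. It has type $(\alpha,\beta)$ and parameter $s+\frac12$. If $\operatorname{Re}s>0$, then $e_r\ne0$ for $r>0$, and the component of $F_a$ in the kernel of $\vartheta$ is independent of $W$. Taking constant terms in stages shows that it equals $\Phi^aF$.

*The case $a=2$.* Write

$$W=\begin{pmatrix}1&\breve x\\0&1\end{pmatrix}\begin{pmatrix}w_1&0\\0&w_2\end{pmatrix}\begin{pmatrix}1&0\\\breve x&1\end{pmatrix},\qquad \breve y=\sqrt{w_1/w_2},\qquad\breve\tau=\breve x+i\breve y.$$

The trace of the first equation in (3.1) is $\Delta F_2+\vartheta(\vartheta+2s)F_2=0$. So a solution of (3.1) with $\vartheta$-eigenvalue $e_1=-s-\frac12$ has the form

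$$\det(W)^{-\frac s2-\frac14}\det(Y')^{-\frac12}\,u(\breve\tau,Z'). \tag{3.2}$$

Here $\Delta u=(s^2-\frac14)u$, and as a function of $Z'$, $u$ is a solution of type $(\alpha-\frac12,\beta-\frac12)$ and parameter $s$. For $n=2$ this term appears in [Ma53].

### 3.2 The zeroth Fourier-Jacobi term

Let $F^0$ be the average of $F$ over $x_{11}$, that is, over the center of $U_1$. A Fourier index $T$ is *isotropic* if ${}^tvTv=0$ for some $0\ne v\in\mathbb Q^n$.

**Lemma 3.2.** *Let $n\ge2$, and suppose that $(F|\gamma)_2$ is independent of $\breve\tau$ for all $\gamma\in\Gamma^{(n)}$. Then $F^0=F_1$. If in addition $(F|\gamma)_1=0$ for all $\gamma$, then $F$ is a cusp form and its Fourier coefficients of isotropic index vanish.*

*Proof.* The operators $B_{\mu\nu}=\partial^X_{\mu\nu}$ and $A_{\mu l}=\sum_k(x_{lk}\partial^X_{k\mu}+y_{lk}\partial^Y_{k\mu})+\frac\kappa2\delta_{\mu l}$ belong to the derived slash action. They have weights $\varepsilon_\mu+\varepsilon_\nu$ and $\varepsilon_\mu-\varepsilon_l$. By (2.1),

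$$H_{12}-H_{21}=2i\sum_l(A_{1l}B_{l2}-A_{2l}B_{l1}).$$

The space of solutions is stable under $\mathrm{Sp}_n(\mathbb R)$, so all Weyl conjugates of this operator annihilate it. For $\varepsilon\in\{\varepsilon_2,\pm\varepsilon_3,\dots,\pm\varepsilon_n\}$, we obtain an annihilator

$$\sum_{\delta\ne\varepsilon_1}c_\delta\,R_{\varepsilon+\delta}R_{\varepsilon_1-\delta}+(R_0'+c)R_{\varepsilon_1+\varepsilon}. \tag{3.3}$$

Here $\delta$ runs through the $\pm\varepsilon_l$, the $c_\delta$ are nonzero, $R_\eta$ is a root vector for $\eta\neq0$, and $R_0,R_0'$ lie in the Cartan subalgebra.

Expand $F^0$ in characters of $U_1$ modulo its center. After moving $F$ by $\mathrm{Sp}_{n-1}(\mathbb Z)$, a given nontrivial character is supported on the root $\varepsilon_1-\varepsilon_2$. On the corresponding term $f$, the operator $R_{\varepsilon_1-\varepsilon_2}$ acts by a nonzero scalar, and the other root vectors of $U_1$ act by zero. Now (3.3) gives $R_{\varepsilon_2+\varepsilon}f=0$. Thus $f$ is invariant under $U_2$. It is therefore a nonconstant Fourier term of $F_2$ with respect to $\breve x$, and it vanishes.

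For the last claim, note that every $U_a$ contains the center of $U_1$, and that an isotropic $T$ is $\mathrm{GL}_n(\mathbb Z)$-equivalent to one with $t_{11}=0$. ∎

### 3.3 Square-integrability

If $e$ is an eigenvalue of $\vartheta$ on $\mathbb C[\vartheta]F_a$, we call $2e+a(s-\frac{n-a}2)$ an *exponent* of $F$ along $P_a$. By Proposition 3.1, the exponents are among the numbers

$$\nu_{a,r}=(a-2r)s-r(a-r)-\tfrac12a(n-a),\qquad 0\le r\le a. \tag{3.4}$$

Langlands's criterion [MW95, I.4.11] says that $F$ is square-integrable if all exponents of all $F|\gamma$ have negative real part.

**Proposition 3.3.** *Let $n\ge1$ and $\operatorname{Re}s>0$. If $\Phi(F|\gamma)=0$ for all $\gamma\in\Gamma^{(n)}$, then $F$ is square-integrable.*

*Proof.* We show by induction on $n$ that all exponents have negative real part. The eigenvalue $e_0$ does not occur, because $\Phi^aF=0$. If $n=1$ or $\operatorname{Re}s\le\frac12$, then $\operatorname{Re}\nu_{a,r}<0$ for all $r\ge1$, and we are done.

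Let $n\ge2$ and $\operatorname{Re}s>\frac12$. Then $F_2$ is the sum of (3.2) and a term $\det(W)^{-s}B(Z')$. A term $\breve y^{1/2+s}$ in the constant term of $u$ gives a contribution that is independent of $w_1$, and so it contributes to $\Phi F$. This applies to every $F|\gamma$, so no such term occurs at any cusp. Hence $u(\cdot,Z')$ is square-integrable. Its eigenvalue $\frac14-s^2$ is not in $[0,\infty)$, so $u=0$.

It follows that $(\Psi F)_1$ is proportional to $w_2^{1/2-s}$, so that $\Phi\Psi F=0$. The same holds for all $F|\gamma$. By induction, the exponents of $\Psi F$ have negative real part.

Lemma 3.2 gives $F^0=F_1$. Therefore $F_a$ is the constant term of $F_1$ along the subgroup $P_{a-1}$ of $\mathrm{Sp}_{n-1}$. Every exponent of $F$ is thus $\nu_{1,1}=-s-\frac{n-1}2$, or the sum of $\nu_{1,1}$ and an exponent of $\Psi F$. ∎

**Corollary 3.4.** *Let $\operatorname{Re}s>0$. Assume that $s\notin\mathbb R$ and $n\ge1$, or that the hypotheses of Theorem II (1) hold. If $\Phi^n(F|\gamma)=0$ for all $\gamma$, then $F=0$.*

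*Proof.* In degree $m\le n$, the type $(\alpha,\beta)$ has parameter $s_m=s+\frac{n-m}2$. By Proposition 3.3 and induction on $m$, it suffices to exclude nonzero square-integrable forms for $1\le m\le n$. For nonreal $s$, we have $s_m^2\notin\mathbb R$.

For real $s$ with $2\alpha\notin\mathbb Z$, apply Lemma 2.2 (1), noting that $s_m>\frac12$ for $m<n$ and that $s_1\ge1$. For $2\alpha\in\mathbb Z$, we may assume $\alpha>\rho$, and then $\beta\notin\mathbb Z_{\le0}$ as the type is not holomorphic. Lemma 2.2 (2) would give $s_m=\frac12$. Then $m=n$ and the type would be holomorphic. ∎

Now let $\operatorname{Re}s=0$. Then $\operatorname{Re}\nu_{a,r}<0$ unless $a=n$ and $r\in\{0,n\}$. By Proposition 3.1, the corresponding part of $F_n$ is

$$F^\flat=c+c'\det(Y)^{-s}\quad(s\ne0),\qquad F^\flat=c+c'\log\det Y\quad(s=0).$$

**Proposition 3.5.** *Let $\operatorname{Re}s=0$. On $\mathrm M^{(n)}_{\alpha,\beta}$, the map $F\mapsto F^\flat$ has rank at most $1$, and it vanishes for odd $\ell$. Its kernel consists of the square-integrable forms.*

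*Proof.* Invariance under $\mathrm{GL}_n(\mathbb Z)$ gives $F^\flat=0$ for odd $\ell$.

Put $t=\log\det Y$, $f=e^{\kappa t/2}F$, and $f^\flat=e^{\kappa t/2}F^\flat=e^{\rho t/2}g(t)$. For $J\subseteq\{1,\dots,n\}$, let $f_J$ be the constant term along $\bigcap_{a\in J}P_a$. Then $f=\sum_Jf^J$, where $f^J=\sum_{J'\supseteq J}(-1)^{|J'\setminus J|}f_{J'}$. On a Siegel set, $f^J$ decays rapidly in the simple roots outside $J$ [MW95, I.2.12]. In the other directions it is governed by the exponents along $P_a$, $a\in J$.

If $n\in J\neq\{1,\dots,n\}$, then $f^\flat$ cancels in $f^J$. So only exponents with negative real part contribute to $f-f^\flat$, and the same holds for derivatives. Hence, for some $\delta>0$, both $e^{\delta t}(f-f^\flat)$ and $e^{\delta t}\nabla(f-f^\flat)$ are square-integrable on Siegel's fundamental domain $\mathcal F$. The measure on $\mathcal F$ has density asymptotic to a multiple of $e^{-\rho t}$ in $t$. This identifies the kernel.

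View $f$ as a section of the Hermitian line bundle of type $(\frac\ell2,-\frac\ell2)$, with its invariant connection $\nabla$. By (2.2), it is an eigenfunction of $\nabla^*\nabla$ with real eigenvalue. So $\operatorname{Im}(\overline f\,\nabla f)$ is an invariant vector field without divergence. The function $t|_{\mathcal F}$ is the maximum of $t$ over an orbit, and so it is proper and Lipschitz on the quotient. Let $\eta$ be a smooth decreasing function that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Then

$$\frac1R\int_{\mathcal F}\eta'(t/R)\,\operatorname{Im}(\overline f\,\nabla f)\cdot\nabla t=0.$$

As $R\to\infty$, we may replace $f$ by $f^\flat$. The limit is a nonzero multiple of the constant $\operatorname{Im}(\overline g\,g')$. Hence $|c|=|c'|$ for $s\ne0$, and $\operatorname{Im}(\overline cc')=0$ for $s=0$. Neither condition holds on all of $\mathbb C^2$. ∎

## 4. Cusp forms

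We call $T$ *indefinite* if it has eigenvalues of both signs.

### 4.1 Semi-definite Fourier expansions

The next proof follows the method of Howe [Ho81].

**Lemma 4.1.** *Let $n\ge2$, and let $F\in\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ be square-integrable with $\varphi_F$ not constant. If all Fourier coefficients of indefinite index vanish, then the type is holomorphic.*

*Proof.* Let $h$ be a Schwartz function on $U_n(\mathbb R)$ whose Fourier transform has compact support in the set of indefinite matrices. Let $\varphi$ be a right translate of $\varphi_F$. The function $g\mapsto\int h(b)\varphi(gb)\,db$ is continuous by moderate growth, and it vanishes on $P_n(\mathbb R)$ by the Fourier expansion. As $\Gamma P_n(\mathbb R)$ is dense, it vanishes identically. So the spectrum of $U_n(\mathbb R)$ in $\pi_F$ consists of semi-definite matrices.

By the Howe–Moore theorem, the hyperplane $t_{11}=0$ has spectral measure zero. Hence the spectral projection to $\{T\ge0\}$ equals that to $\{t_{11}>0\}$. It commutes with $P_n(\mathbb R)$ and with the centralizer of the center of $U_1$. These groups generate $\mathrm{Sp}_n(\mathbb R)$, so the projection is $0$ or $1$.

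Thus the root subgroup of $2\varepsilon_1$ has spectrum of one sign. Adding its generator to the Weyl conjugate, we see that the weights of $\mathrm{SO}_2$ in the associated $\mathrm{SL}_2(\mathbb R)$ have one sign. Hence a power of the raising or lowering operator of this $\mathrm{SL}_2$ annihilates $\varphi_F$. Its $j$-th power lies in $S_{(j)}$ or $\overline{S_{(j)}}$, and Lemma 2.2 (3) applies. ∎

### 4.2 Isotropic Fourier indices

**Lemma 4.2.** *Let $n\ge3$ and let $\varphi$ be any automorphic form for $\Gamma^{(n)}$. If its Fourier coefficients of isotropic index vanish, then so do those of indefinite index.*

*Proof.* For $n\ge5$, every indefinite index is isotropic by Meyer's theorem. Let $n\in\{3,4\}$, and suppose that some indefinite $T$ has a nonzero coefficient. We may assume that its lower right block $S$ of size $n-1$ is indefinite. Both $T$ and $S$ are anisotropic. View $\varphi$ as a function on $\mathrm{Sp}_n(\mathbb A)$. It is a cusp form, as in Lemma 3.2.

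*Step 1: Descent.* The Fourier-Jacobi coefficient of index $S$, translated by a suitable element of $\mathrm{Sp}_n(\mathbb R)$, is a nonzero bounded function on the adelic quotient of the Jacobi group $J=\mathrm{SL}_2\ltimes\mathrm{Heis}$. It is invariant under $J(\widehat{\mathbb Z})$. By the theta decomposition [Ik94], it lies in $\mathcal V\,\widehat\otimes\,\omega_S$. Here $\omega_S$ is the Weil representation, and $\mathcal V$ is a closed invariant space of automorphic $L^2$-functions on $\mathrm{SL}_2(\mathbb A)$ if $n=3$, and on its double cover if $n=4$.

The $t$-th Fourier coefficients of the generators of $\mathcal V$ are integrals of the coefficient of $\varphi$ of index $\operatorname{diag}(t,S)$. In particular, $\mathcal V$ is cuspidal. Projecting to an irreducible summand, we find a cuspidal representation $\sigma$ with two properties:

- (a) The $t$-th Fourier coefficient vanishes on $\sigma$ whenever $\operatorname{diag}(t,S)$ is isotropic.
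- (b) For every $p$, the space $\sigma_p\,\widehat\otimes\,L^2(\mathbb Q_p^{n-1})$ has a $J(\mathbb Z_p)$-fixed vector $v\ne0$.

*Step 2: There is no local obstruction.* Let $O_p$ be the open set of $t\in\mathbb Q_p^\times$ for which $\operatorname{diag}(t,S)$ is isotropic over $\mathbb Q_p$. We claim that $O_p$ has nonzero measure for the spectral decomposition of $\sigma_p$ under the upper unipotent subgroup.

Suppose not. The point $0$ has measure zero by the Howe–Moore theorem. There are finitely many square classes, so anisotropy gives

$$|t+{}^txSx|\gg\max(|t|,\|x\|^2)$$

for almost all $t$ in the spectrum. By Heisenberg invariance, $v$ is a locally constant $\sigma_p$-valued function of $x$. The unipotent subgroup acts on the tensor product with frequency $t+{}^txSx$. So the spectral measure of $v$ satisfies, as $k\to\infty$,

$$\mu_v(p^k\mathbb Z_p)\ll p^{-k(n-1)/2}\,\mu_{v(0)}\big(\{|t|\le Cp^{-k}\}\big)=o(p^{-k}). \tag{4.1}$$

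On the other hand, $v$ is fixed by $\mathrm{SL}_2(\mathbb Z_p)$. So $\mu_v$ is an integral of the measures $\mu$ attached to positive definite spherical functions. The trivial one gives the point mass at $0$. Every other one comes from a generic unitary unramified representation of $\mathrm{PGL}_2(\mathbb Q_p)$, say with parameters $b^{\pm1}$. Its Kirillov model gives

$$\mu(p^j\mathbb Z_p^\times)=c_b\,p^{-j}|q_j|^2,\qquad q_j=b^j+b^{j-2}+\dots+b^{-j},\qquad c_b>0 .$$

Since $q_{j+1}^2-q_jq_{j+2}=1$, we have $\liminf p^k\mu(p^k\mathbb Z_p)>0$. Fatou's lemma now contradicts (4.1).

*Step 3: The case $n=4$.* The ternary form $S$ is isotropic over $\mathbb R$ and outside a finite set $\Sigma$ of primes. For $p\in\Sigma$, choose a Schwartz function $h_p$ on the unipotent subgroup with $\widehat h_p$ supported in $O_p$ and $\sigma_p(h_p)\ne0$. Put $h=\bigotimes h_p$. By (a) and the Hasse–Minkowski theorem, for smooth $f\in\sigma$ the function $\sigma(h)f$ vanishes at all points whose components in $\Sigma$ are trivial. By weak approximation it vanishes everywhere. This contradicts $\sigma(h)\ne0$.

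*Step 4: The case $n=3$.* The nonzero values of $-S$ form a coset $c\,N(L^\times)$, where $N$ is the norm of a real quadratic field $L$. By [LL79] and multiplicity one for $\mathrm{SL}_2$ [Ra00], the space $\sigma$ is obtained by restricting the functions in a subspace $\bigotimes\sigma_v$ of a cuspidal representation $\tau$ of $\mathrm{GL}_2(\mathbb A)$.

In the Kirillov model of $\tau_v$, the space $\sigma_v$ consists of the functions supported on one coset $X_v$ of $G_v$. Here $G_v$ is the common kernel of the characters $\chi_v$ with $\tau_v\otimes\chi_v\cong\tau_v$. Almost all $X_p$ contain $\mathbb Z_p^\times$. The $t$-th Fourier coefficient is nonzero on $\sigma$ exactly if $t$ lies in $X=\mathbb A^\times\cap\prod X_v$. In particular, $X$ contains a rational number.

By Step 2, and since $L$ is real, there is $x\in\mathbb A_L^\times$ with $cN(x)\in X$. Let $U\subseteq\mathbb A_L^\times$ be the open subgroup $N^{-1}(\prod G_v)$. If $x\in L^\times U$, then $X$ meets $cN(L^\times)$, which contradicts (a). So it suffices to show $\eta(x)=1$ for every character $\eta$ of $\mathbb A_L^\times/L^\times U$.

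Such an $\eta$ is Galois invariant, so $\eta=\chi\circ N$ for a Hecke character $\chi$. Each $\chi_v$ is a product of a self-twist of $\tau_v$ and a power of the quadratic character $\chi_{L,v}$. Hence $\tau$ and $\tau\otimes\chi$ have the same base change to $L$. By [La80], they differ by a power of $\chi_L$. Replacing $\chi$ by $\chi\chi_L$ if necessary, we get $\tau\otimes\chi\cong\tau$. Then $\chi$ is constant on $X$, and the constant is $1$. Therefore $\eta(x)=\chi(cN(x))=1$. ∎

**Proposition 4.3.** *Assume that the type is not holomorphic. Then $F\in\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ vanishes in each of the following cases:*

1. *$F$ is a cusp form and $n\ge5$.*
2. *$F$ is a cusp form, $n\ge3$, and $\Gamma=\Gamma^{(n)}$.*
3. *$F$ is square-integrable, $F_2=0$, $n\ge5$, and $\Gamma=\Gamma^{(n)}$.*

*Proof.* By Lemma 4.1, it suffices to show that the coefficients of indefinite index vanish. In the first two cases, this follows from Lemma 3.2 together with Meyer's theorem or Lemma 4.2.

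In the third case, $F^0=F_1$ by Lemma 3.2. So the average of $F$ over $x_{11}$ and $x_{22}$ is invariant under $U_1$. By symmetry, it is also invariant under the conjugate of $U_1$ by the transposition $(1\,2)$. It is then invariant under $U_2$, and equals $F_2=0$. Hence $F_1(W,\cdot)$ has no coefficients of isotropic index, and by Lemma 4.2 it has none of indefinite index. By Meyer's theorem, every indefinite index of $F$ is equivalent to an index of $F^0=F_1$. ∎

### 4.3 Degree 2

We use the following two results.

**(KR)** [KR94, §7.2] The poles in $\operatorname{Re}z>0$ of the partial standard $L$-function of a cuspidal representation of $\mathrm{Sp}_n(\mathbb A)$ are simple and lie at integers.

**(CFK)** [CFK24, Introduction and §2] Let $\pi$ be a cuspidal representation of the split group $\mathrm{SO}_5(\mathbb A)$ that is unramified at all primes, and let $p_0$ be any prime. There is an automorphic representation $\Pi$ of $\mathrm{GL}_4(\mathbb A)$ such that $\Pi_v$ is the local Langlands transfer of $\pi_v$ for all $v\neq p_0$, including $v=\infty$.

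**Proposition 4.4.** *Assume that the type is not holomorphic, and let $F\in\mathrm M^{(2)}_{\alpha,\beta}$ be a cuspidal eigenform for the Hecke operators of $\mathrm{PGSp}_2\cong\mathrm{SO}_5$. Then $s\in i\mathbb R\setminus\{0\}$, and the spinor $L$-function of $F$ is $\zeta(z+\frac12)\zeta(z-\frac12)L(z,u)$ for an eigenform $u\in\mathcal S_s$.*

*Proof.* We may assume $\operatorname{Re}s\ge0$. By Lemma 2.2, either $s\in i\mathbb R\cup(0,\frac12)$, or the type is $(1,1)$ or $(\frac32,\frac32)$. In the last case $\varphi_F$ would be constant by (2.3). In the first case $\pi_F=I(s)$, and in the second $\pi_F$ is the spherical constituent of $I(\frac12)$.

Let $\pi$ be an irreducible cuspidal representation attached to $F$. In both cases, the Langlands parameter of $\pi_\infty$ is

$$\chi|\cdot|^{s}\oplus\chi|\cdot|^{-s}\oplus\chi'|\cdot|^{1/2}\oplus\chi'|\cdot|^{-1/2},\qquad\chi,\chi'\in\{1,\operatorname{sgn}\}.$$

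Let $\{\tau_i\}$ be the cuspidal support of $\Pi$. By the Jacquet–Shalika classification, it is independent of $p_0$ and stable under duality. So all $\tau_i$ are unramified at all primes. They are not all unitary. Otherwise $\Pi_\infty$ would be generic and unitary, and its exponents would have real part less than $\frac12$. So the support contains a pair $\tau,\tau^\vee$ that is not unitary.

A cuspidal representation of $\mathrm{GL}_2(\mathbb A)$ of level 1 has infinitesimal character $(x+\nu,x-\nu)$ with $\nu\in i\mathbb R\setminus\{0\}$ or $\nu\ge\frac{11}2$. Such a pair cannot be contained in $\{\pm s,\pm\frac12\}$ if one of its entries is $\pm\frac12$. Hence the support is either $\{|\cdot|^{\pm1/2},u\}$ with $u\in\mathcal S_s$, as claimed, or $\{|\cdot|^{\pm1/2},|\cdot|^{\pm s}\}$.

In the latter case, the standard $L$-function is $\zeta(z)\prod_{\pm,\pm}\zeta(z\pm s\pm\frac12)$. For $s\ne\frac12$ it has a pole at $\frac32+s\notin\mathbb Z$. For $s=\frac12$ it has a triple pole at $1$. Both contradict (KR). ∎

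Together with Lemma 1.1 and Proposition 4.3, this gives:

**Corollary 4.5.** *If $n\ge1$, $s\in\mathbb R$, and $\mathrm M^{(n)}_{\alpha,\beta}$ contains a nonzero cusp form, then the type is holomorphic.*

## 5. The lift of Maaß cusp forms

In this section, $\Gamma=\Gamma^{(n)}$ and $\operatorname{Re}s=0$. Let $\mathrm L^{(n)}$ be the space of square-integrable forms of degree $n$ with the given $s$ and $\ell$. It has a basis of Hecke eigenforms.

### 5.1 Satake parameters

A *string* is a multiset $[c,d]=\{cp^{(d-1)/2},cp^{(d-3)/2},\dots,cp^{(1-d)/2}\}$. The classification of unitary unramified representations [BM96, MT11] has the following consequence.

**(U)** The $2n+1$ Satake parameters of a unitary unramified representation of $\mathrm{Sp}_n(\mathbb Q_p)$ are the union of a family of strings that is stable under $[c,d]\mapsto[c^{-1},d]$. Each string has $|c|=p^x$ with $|x|<1$, and with $|x|<\frac12$ if $d$ is even.

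For an eigenform $u\in\mathcal A_s$ with Satake parameters $b_p^{\pm1}$, let $u[n]$ be the system $[b_p,n]\cup[b_p^{-1},n]\cup\{1\}$. It determines the Hecke eigenvalues of $u$, and hence $u$ up to a scalar.

**Lemma 5.1.** *Let $n\ge3$, and let $F\in\mathrm L^{(n)}$ be an eigenform such that $F_2$ is nonzero and of the form (3.2). Then $u(\breve\tau,Z')=u(\breve\tau)G(Z')$ with eigenforms $u$ and $G$. The Satake parameters of $F$ and $G$ are $u[n]$ and $u[n-2]$.*

*Proof.* Expand $u(\cdot,Z')$ in an eigenbasis of $\mathcal A_s$, and consider a nonzero term $u\,G$. Since $\nu_{2,1}=1-n$, it corresponds to $u|\det|^{(1-n)/2}\otimes G$ on the Levi factor. Hecke operators act on constant terms through the Satake map. So $G$ is an eigenform, and the parameters of $F$ at $p$ are those of $G$ together with $b^{\pm1}p^{\pm(n-1)/2}$. Here $b=b_p$, and we may assume $1\le|b|<p^{1/2}$.

Apply (U). The ratio $b^2$ is not a nontrivial power of $p$. So $bp^{(n-1)/2}$ and $b^{-1}p^{(n-1)/2}$ lie in different members $[c,d]$ and $[c',d']$ of the family. The bound $|x|<1$ gives $d\ge n-1$ and $d'\ge n-2$. If $c$ or $c'$ is $\pm1$, then $|b|=1$, that string has length at least $n$, and the other has length at least $n-1$. We distinguish three cases.

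- The two strings are inverse to each other. Multiplying the two given elements shows $d\ge n$. As $2d\le2n+1$, we get $d=n$ and $c=b$.
- Both $c$ and $c'$ are $\pm1$. Then $d,d'\ge n$, and both are congruent to $n$ modulo $2$. So $d=d'=n$ and $c=c'=b$.
- Otherwise, the two strings and their inverses have total length at least $n+2(n-1)$ or at least $2(n-1)+2(n-2)$. Both numbers exceed $2n+1$ for $n\ge4$. For $n=3$, a string of length $2$ contains no element of absolute value at least $p$. The bounds then improve to $9$ and $8$, which exceed $7$.

Thus $F$ has parameters $u[n]$ and $G$ has parameters $u[n-2]$. Since $u[n]$ determines $u$, only one term occurs. ∎

### 5.2 Square-integrable forms of imaginary parameter

We recall the description of the Saito-Kurokawa space, due to Piatetski-Shapiro and Waldspurger ([PS83], see [Ga08]), in the case that we need.

**(SK)** Let $u\in\mathcal S_s$ be an eigenform. Consider the part of the discrete spectrum of $\mathrm{PGSp}_2(\mathbb A)$ with partial spinor $L$-function $\zeta(z+\frac12)\zeta(z-\frac12)L(z,u)$. It is zero if the root number of $u$ is $-1$, that is, if $u$ is odd. If $u$ is even, it is irreducible and spherical at every place, with component $I(s)$ for even $\ell$ at infinity. It is cuspidal if $L(\frac12,u)=0$.

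**Proposition 5.2.** *Let $n\ge2$ and $s\in i\mathbb R\setminus\{0\}$. Then $\mathrm L^{(n)}=0$ unless $n$ and $\ell$ are even. In that case, it has a basis of eigenforms $F_u$ with Satake parameters $u[n]$, indexed by the normalized even eigenforms $u\in\mathcal S_s$.*

*Proof.* Let $F\in\mathrm L^{(n)}$, so that $F^\flat=0$. The forms $\Phi F$ and $\Phi F^*$ have parameters $\frac12\pm s$, and $\Phi^{n-1}$ maps them to the two coefficients of $F^\flat$. They vanish by Corollary 3.4, so $F_1=0$. Hence $F_2$ has the form (3.2) with $u(\cdot,Z')\in\mathcal S_s$. If $F_2=0$, then $F$ is a cusp form by Lemma 3.2.

*Degree 2.* Every eigenform in $\mathrm L^{(2)}$ has a spinor $L$-function as in (SK). For cusp forms this is Proposition 4.4. For the others it follows from the constant term $u|\det|^{-1/2}$. Conversely, the entries of $\Omega_{\alpha,\beta}$ act on $\varphi_F$ through elements of the enveloping algebra, and these annihilate $\varphi_1$. So every vector of type $\chi_\ell$ in a copy of $I(s)$ is a solution. Now (SK) gives the claim.

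*The upper bound.* Let $n\ge3$. By Proposition 4.3 (2), the map $F\mapsto F_2$ is injective on $\mathrm L^{(n)}$. By Lemma 5.1, each Hecke eigenspace has parameters $u[n]$ for some $u\in\mathcal S_s$. The map $F\mapsto G$ embeds it into the space of forms of degree $n-2$ with parameters $u[n-2]$.

If $G^\flat$ were nonzero, then $G$ would have the Satake parameters of the Siegel Eisenstein series. This would force $b_p=p^{\pm s}$ for all $p$, which is impossible for a cusp form. So $G\in\mathrm L^{(n-2)}$.

For $n=3$, a nonzero $G$ would be an elliptic cusp form of level 1 with symmetric square $L$-function $\zeta(z)L(z,u)$. This function has a pole, contrary to [GJ78]. So $\mathrm L^{(3)}=0$, and induction gives the upper bound in all degrees.

*Existence.* Let $u$ and $n\ge4$ be even. If $L(\frac12,u)\ne0$, put $m=0$ and $G=1$. Otherwise put $m=2$, and let $G$ be the spherical cusp form given by (SK). Let $j=\frac{n-m}2$, and consider the spherical Eisenstein series induced from the cuspidal datum $u|\det|^{z_1}\otimes\dots\otimes u|\det|^{z_j}\otimes G$ near

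$$z^0=\big(\tfrac{n-1}2,\tfrac{n-3}2,\dots,\tfrac{m+1}2\big).$$

Its cuspidal constant term is a sum over the relative Weyl group. By the Gindikin–Karpelevich formula, the coefficient of $w$ is a product over the positive roots that $w$ makes negative. In terms of completed $L$-functions, the factors are

$$\frac{\Lambda(z_a\pm z_b,u\times u)}{\Lambda(1+z_a\pm z_b,u\times u)}\quad(a<b)\qquad\text{and}\qquad\frac{\Lambda(z_a,u\times G)\,\Lambda(2z_a)}{\Lambda(1+z_a,u\times G)\,\Lambda(1+2z_a)} .$$

Here $\Lambda(z)$ is the completed zeta function. Further, $\Lambda(z,u\times G)$ equals $\Lambda(z,u)$ for $m=0$, and $\Lambda(z,u)\prod_\pm\Lambda(z\pm\frac12,u\times u)$ for $m=2$.

At $z^0$, exactly the factors of the $j$ simple roots are singular. They have simple poles along $z_a-z_{a+1}=1$ and $z_j=\frac{m+1}2$. Multiply the series by the equations of these hyperplanes. The product is holomorphic at $z^0$, because its cuspidal constant term is [MW95, I.4.10 and IV.1.9]. Only the longest $w$ contributes to the value at $z^0$. So this value is nonzero, and its only cuspidal exponent is $-z^0$.

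By Langlands's criterion, we obtain a square-integrable spherical eigenform with parameters $u[n]$. At infinity it generates the irreducible spherical representation with the infinitesimal character of $I(s)$, which is $I(s)$ itself. Its vector of type $\chi_\ell$ is $F_u$. ∎

## 6. Proofs of the main results

### 6.1 Proof of Theorem II

Part (2) is Proposition 4.3 (1). For part (1), fix representatives $\gamma$ of the cusps. The constant $\Phi^n(F|\gamma)$ vanishes at irregular cusps. By Corollary 3.4, the values at the regular cusps determine $F$.

For a regular cusp, consider the Eisenstein series

$$E_\gamma=\sum_{\delta\in(\Gamma\cap\gamma\Gamma^{(n)}_\infty\gamma^{-1})\backslash\Gamma}1|\gamma^{-1}\delta$$

of type $(\alpha+z,\beta+z)$. It continues meromorphically in $z$. We have $\Phi^n(E_\gamma|\gamma')=\delta_{\gamma\gamma'}$ for large $\operatorname{Re}z$. By Proposition 3.1, $\Phi^nF=\prod_{r=1}^n(1-\vartheta/e_r)F_n$, so this identity persists for $\operatorname{Re}(s+2z)>0$.

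If $E_\gamma$ had a pole at $z=0$, its leading coefficient would be a nonzero element of $\mathrm M^{(n)}_{\alpha,\beta}(\Gamma)$ with value zero at every cusp. This is impossible. So the $E_\gamma$ are regular and form a basis. ∎

### 6.2 Real parameters

Throughout this subsection, $\Gamma=\Gamma^{(n)}$, $n\ge2$, $s\ge0$, and the type is not holomorphic. We call the type *special* if $s=0$ and it is holomorphic in degree $n-1$. Up to order, it is then $(\frac n2+j,\frac12-j)$ with $n$ odd and $j\ge0$.

**Proposition 6.1.** *If the type is not special, then $\Psi$ is injective on $\mathrm M^{(n)}_{\alpha,\beta}$.*

*Proof.* Let $\Psi F=0$. Then $F_1$ is independent of $W$, and it is a form of degree $n-1$ and type $(\alpha,\beta)$. Put $g=\vartheta F_2$. The constant term of $g$ with respect to $\breve x$ is

$$w_2^{-s-1/2}\det(Y')^{-1/2}\,\Psi(F_1).$$

By Proposition 3.1, $(\vartheta+s+\frac12)g$ is independent of $\breve\tau$. Its constant term vanishes, so it is zero. Thus $g$ has the form (3.2), and the constant term of $u$ is a multiple of $\breve y^{1/2+s}$. Lemma 1.1 (1) gives $g=0$. Hence $F_2$ is independent of $W$, and $\Psi(F_1)=0$.

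Suppose that $F\ne0$, and repeat this argument with $F_1$ in place of $F$ as long as the constant term is nonzero. We have $\alpha,\beta\notin\mathbb Z_{\le0}$, since the type is not holomorphic. By Lemma 3.2 and Lemma 1.1 (3), we arrive at a nonzero cusp form $G$ of type $(\alpha,\beta)$ in some degree $m\ge1$.

By Corollary 4.5, this type is holomorphic in degree $m$, and so $m<n$. Since $\alpha,\beta\notin\mathbb Z_{\le0}$, it is the dual type that equals $\{k+j,-j\}$. Here $k=\frac{m+1}2-s_m$ with $s_m=s+\frac{n-m}2$. As the type is not special, we have $s_m>\frac12$. Hence $2k<m$ and $j=0$. By (2.3), $G^*$ or its conjugate is a holomorphic cusp form of weight $k<\frac m2$. Such a form vanishes [Fr83], a contradiction. ∎

**Proposition 6.2.** *If the type is special, then $\dim\mathrm M^{(n)}_{\alpha,\beta}\le1$, and the space vanishes for odd $\ell$.*

*Proof.* As $n$ is odd, $-I$ acts by $(-1)^\ell$. So we may assume that $\ell=\frac{n-1}2+2j$ is even, and then $n\ge5$. By Proposition 3.5, we have to show that there is no square-integrable eigenform $F$. Suppose that there is one, so that $F^\flat=0$. By Proposition 3.1,

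$$F_2=A(Z')+B(Z')\log\det W+\det(W)^{-1/4}\det(Y')^{-1/2}u_0(\breve\tau)G(Z'),$$

where $\Omega'_{\alpha,\beta}B=0$ and $\Omega'_{\alpha,\beta}A=-BI$.

In degree $n-2$, the type $(\alpha,\beta)$ has parameter $1$ and satisfies the hypotheses of Theorem II (1). The constant $\Phi^{n-2}B$ is the coefficient of $\log\det Y$ in $F^\flat$, so $B=0$. Then $A$ is a solution, and $\Phi^{n-2}A$ is the other coefficient of $F^\flat$. So $A=0$.

Next regard $F_3$ as a function of $W$, with Iwasawa coordinates $w_1,w_2,w_3$. Its constant term along the parabolic subgroup of $\mathrm{GL}_3$ of type $(2,1)$ is

$$(w_1w_2)^{-1/4}(w_3\det Y')^{-1/2}\,u_0(\breve\tau)\,G_1 . \tag{6.1}$$

The possible eigenvalues of $\vartheta$ are $0$ and $-1$. The generalized eigencomponent for $0$ depends on $W$ only through $\det W$. It vanishes, since every component of (6.1) has the nonconstant factor $u_0$.

The operator $w_1\partial_{w_1}$ is nilpotent on $F_1$. So the exponents of $F_3$ along both maximal parabolic subgroups of $\mathrm{SL}_3$ are those of $(w_2w_3)^{-1/2}$. On $\det W=1$, the square of this function times the density $w_3/w_1$ of the invariant measure is

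$$w_3=(w_1/w_2)^{-1/3}(w_2/w_3)^{-2/3}.$$

By Langlands's criterion, $F_3$ is square-integrable modulo $\mathrm{SL}_3(\mathbb Z)$ on each level set of $\det W$. There it is the sum of a constant and a cusp form [MW89]. So (6.1) is independent of $\breve\tau$, and $G_1=0$.

Since $\mathcal S_0=0$, it follows that $G_2=0$. By Lemma 3.2, $G$ is a cusp form. If $G\ne0$, then by Lemma 5.1 its standard $L$-function is

$$\zeta(z)\prod_{|i|\le(n-3)/2}\zeta(z+i)^2.$$

This has a double pole at $\frac{n-1}2$, contrary to (KR). Thus $F_2=0$, and Proposition 4.3 (3) gives $F=0$. ∎

### 6.3 Proof of Theorem I

For even $\ell$, the leading Laurent coefficient of the Eisenstein series is a nonzero element of $\mathrm M^{(n)}_{\alpha,\beta}$. Its Hecke eigenvalues differ from those of every $F_u$. By duality we may assume $\operatorname{Re}s\ge0$.

If $s\in i\mathbb R\setminus\{0\}$, the theorem follows from Propositions 3.5 and 5.2. In all other cases $m(s)=0$. If $s$ is neither real nor imaginary, Theorem II (1) applies, and the only cusp is regular exactly for even $\ell$.

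For real $s$, we show by induction on $n$ that the dimension is at most $1$, and that it is $0$ for odd $\ell$. The case $n=1$ is Lemma 1.1 (2). Let $n\ge2$ and $s\ge0$. Special types are covered by Proposition 6.2. Types with $s>0$, $2\alpha\in\mathbb Z$, and $\max(\alpha,\beta)>\rho$ are covered by Theorem II (1).

In the remaining cases, Proposition 6.1 embeds our space into $\mathrm M^{(n-1)}_{\alpha-1/2,\beta-1/2}$. It suffices to check that $(\alpha-\frac12,\beta-\frac12)$ is not of holomorphic type in degree $n-1$.

- If $2\alpha\notin\mathbb Z$, this is clear.
- If $s=0$, its dual in degree $n-1$ is $(\alpha,\beta)$, and the type is not special.
- Let $s>0$, $2\alpha\in\mathbb Z$, and $\alpha,\beta\le\rho$. Its dual in degree $n-1$ is $(\rho-\beta,\rho-\alpha)$. Since $(\alpha,\beta)$ is not of holomorphic type, these two entries are both positive or both zero. The entries $\alpha-\frac12$ and $\beta-\frac12$ exceed them by $s-\frac12\ge0$. So neither pair equals $\{k+j,-j\}$ with $k\ge1$.

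This completes the induction. ∎

### 6.4 Proof of Corollary III

The type $(\frac12,k-\frac12)$ has parameter $k-\frac32$ and dual type $(2-k,1)$. It is holomorphic only for $k=2$. Theorem II (1) applies to it for $k\ge3$, and to its dual for $k\le0$. This gives the dimension in (1).

Theorem I gives $\dim\widehat{\mathrm M}_k$ for $k\ne2$. If $F\in\widehat{\mathrm M}_2$, then $\Phi F=0$ because $\ell$ is odd. By Proposition 3.3 and (2.3), the conjugate of $F^*$ is holomorphic of weight $1$. There are no nonzero holomorphic forms of weight $1$ or $2$ for $\Gamma^{(2)}$ [Fr83], so $F=0$.

It remains to compute $\xi_k^{\rm skew}=\det(Y)^{k-3/2}M_{1/2}$. Here $M_\alpha$ is Maaß's raising operator, which is covariant from type $(\alpha,\beta)$ to type $(\alpha+1,\beta-1)$. It satisfies $M_\alpha\circ\det(Y)^c=\det(Y)^c\circ M_{\alpha+c}$ and $M_\alpha1=\alpha(\alpha-\frac12)$ [Ma53, BRR12]. Hence the Eisenstein series at any regular cusp satisfy

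$$M_{\alpha+z}E_{\alpha+z,\beta+z}=(\alpha+z)(\alpha+z-\tfrac12)\,E_{\alpha+1+z,\beta-1+z}. \tag{6.2}$$

For $k\ge4$, Theorem II (1) shows that the series on the right is regular at the type $(\frac32,k-\frac32)$. So $\xi_k^{\rm skew}$ annihilates $\widehat{\mathrm M}_k(\Gamma)$. With [RR18, Theorem I], this proves (1).

Now let $\Gamma=\Gamma^{(2)}$ and let $k\le3$ be odd.

For $k=3$, the series on the right of (6.2) has a pole at $z=0$. Indeed, by Theorem I the space $\mathrm M^{(2)}_{3/2,3/2}$ is spanned by $\det(Y)^{-3/2}$, which $\Phi$ annihilates. So $\xi_3^{\rm skew}$ is nonzero on $\widehat{\mathrm M}_3$.

For $k<0$, apply (6.2) to the dual type. The right side is a nonzero multiple of the holomorphic Eisenstein series of weight $3-k$, as was observed in [BRR12]. So $\mathrm M_k^{\rm skew}=0$.

For $k=1$, the dual space is spanned by the leading coefficient of $E^{(2)}_{1+z,1+z}$. This series has a pole at $z=0$, because its image under $\Phi$ has one. In contrast, $E^{(2)}_{2+z,z}$ is regular at $z=0$. Otherwise $\Phi$ would annihilate its leading coefficient, since $E^{(1)}_{2+z,z}$ is regular. That coefficient would be square-integrable, and so a nonzero holomorphic form of weight $2$. Now (6.2) shows that $\xi_1^{\rm skew}$ annihilates $\widehat{\mathrm M}_1$. ∎

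## References

[BM96] D. Barbasch, A. Moy. Unitary spherical spectrum for $p$-adic classical groups. *Acta Appl. Math.* 44 (1996).

[BRR12] K. Bringmann, M. Raum, O. K. Richter. Kohnen's limit process for real-analytic Siegel modular forms. *Adv. Math.* 231 (2012).

[CFK24] Y. Cai, S. Friedberg, E. Kaplan. Doubling constructions: global functoriality for non-generic cuspidal representations. *Invent. Math.* (2024). arXiv:1802.02637.

[FK90] J. Faraut, A. Korányi. Function spaces and reproducing kernels on bounded symmetric domains. *J. Funct. Anal.* 88 (1990).

[Fr83] E. Freitag. *Siegelsche Modulfunktionen.* Springer, 1983.

[Ga08] W. T. Gan. The Saito-Kurokawa space of $\mathrm{PGSp}_4$ and its transfer to inner forms. In *Eisenstein series and applications*, Progr. Math. 258, 2008.

[GJ78] S. Gelbart, H. Jacquet. A relation between automorphic representations of GL(2) and GL(3). *Ann. Sci. École Norm. Sup.* 11 (1978).

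[Ho81] R. Howe. Automorphic forms of low rank. In Lecture Notes in Math. 880, 1981.

[Ik94] T. Ikeda. On the theory of Jacobi forms and Fourier-Jacobi coefficients of Eisenstein series. *J. Math. Kyoto Univ.* 34 (1994).

[Ik01] T. Ikeda. On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$. *Ann. of Math.* 154 (2001).

[JL16] D. Jiang, B. Liu. On cuspidality of global Arthur packets for symplectic groups. arXiv:1601.01665.

[JLZ13] D. Jiang, B. Liu, L. Zhang. Poles of certain residual Eisenstein series of classical groups. *Pacific J. Math.* 264 (2013).

[KR90] S. Kudla, S. Rallis. Degenerate principal series and invariant distributions. *Israel J. Math.* 69 (1990).

[KR94] S. Kudla, S. Rallis. A regularized Siegel-Weil formula: the first term identity. *Ann. of Math.* 140 (1994).

[La80] R. P. Langlands. *Base change for GL(2).* Ann. of Math. Stud. 96, 1980.

[Le96] S. T. Lee. Degenerate principal series representations of $\mathrm{Sp}(2n,\mathbb R)$. *Compositio Math.* 103 (1996).

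[LL79] J.-P. Labesse, R. P. Langlands. $L$-indistinguishability for SL(2). *Canad. J. Math.* 31 (1979).

[Ma53] H. Maaß. Die Differentialgleichungen in der Theorie der Siegelschen Modulfunktionen. *Math. Ann.* 126 (1953).

[Ma64] H. Maaß. *Lectures on modular functions of one complex variable.* Tata Institute, 1964.

[Ma71] H. Maaß. *Siegel's modular forms and Dirichlet series.* Lecture Notes in Math. 216, 1971.

[Mo07] A. Molev. *Yangians and classical Lie algebras.* Amer. Math. Soc., 2007.

[MT11] G. Muić, M. Tadić. Unramified unitary duals for split classical $p$-adic groups; the topology and isolated representations. In *On certain $L$-functions*, Clay Math. Proc. 13, 2011.

[MW89] C. Mœglin, J.-L. Waldspurger. Le spectre résiduel de GL($n$). *Ann. Sci. École Norm. Sup.* 22 (1989).

[MW95] C. Mœglin, J.-L. Waldspurger. *Spectral decomposition and Eisenstein series.* Cambridge Univ. Press, 1995.

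[PS83] I. I. Piatetski-Shapiro. On the Saito-Kurokawa lifting. *Invent. Math.* 71 (1983).

[Ra00] D. Ramakrishnan. Modularity of the Rankin-Selberg $L$-series, and multiplicity one for SL(2). *Ann. of Math.* 152 (2000).

[RR18] M. Raum, O. K. Richter. The skew-Maaß lift I. arXiv:1810.06810.

[Sh96] N. Shimeno. Boundary value problems for the Shilov boundary of a bounded symmetric domain of tube type. *J. Funct. Anal.* 140 (1996).

[We83] R. Weissauer. Vektorwertige Siegelsche Modulformen kleinen Gewichtes. *J. Reine Angew. Math.* 343 (1983).
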